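\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}

\title{Improved bounds on the number of non-crossing\\ acyclic graphs of the double chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the double chain of $N$ points has $\Omega(14.86^N)$ non-crossing spanning trees and $\Omega(16.05^N)$ non-crossing forests. The best published lower bounds for the maxima of these numbers over all sets of $N$ points were $\Omega(12.52^N)$ and $\Omega(13.61^N)$, due to Huemer and de Mier. We also lower their upper bound for the spanning trees of the double chain from $O(22.12^N)$ to $O(16.8^N)$. All three results come from a sweep that encodes a graph as a word acting on two stacks.
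\end{abstract}

\section{Introduction}

Let $S$ be a set of $N$ points in the plane, no three on a line. A straight-line graph on $S$ is \emph{non-crossing} (an nc-graph) if its edges have disjoint interiors. By a theorem of Ajtai et al.~\cite{ACNS}, the number of nc-graphs on $S$ is at most exponential in $N$. For spanning trees the best possible base is far from known. The bound $O(141.07^N)$ of Hoffmann et al.~\cite{H} was recently reduced to $O(128.242^N)$ in~\cite{GSS} and then to $O(88.77^N)$ in~\cite{MSTW}.

The lower bounds come from the \emph{double chain}. This set has $N=2n$ points, split into an upper and a lower chain of $n$ points in convex position. The chains bend towards each other, and no line through two points of one chain meets the convex hull of the other. Garc\'ia, Noy and Tejel~\cite{GNT} found $\Omega(9.35^N)$ nc-spanning trees on it. The base was raised to $10.42$ by Dumitrescu~\cite{D}, to $12.0026$ by Dumitrescu et al.~\cite{DSST}, and to $12.52$ by Huemer and de Mier~\cite{HM}, whose bound is still quoted as the record in~\cite{MSTW}. It is also shown in~\cite{HM} that the double chain has $\Omega(13.61^N)$ nc-forests and $O(22.12^N)$ nc-spanning trees.

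We improve all three bounds of~\cite{HM}. Our main result is that the double chain has $\Omega(14.86^N)$ nc-spanning trees. We also show that it has $\Omega(16.05^N)$ nc-forests and $O(16.8^N)$ nc-spanning trees. For trees, the ratio of the two bases thus drops from about $1.77$ to about $1.13$. We do not determine the exact growth constant, nor whether the double chain is extremal.

As in~\cite{HM}, we split a tree into two forests on points in convex position and a set of edges between the chains, and we use the generating function of nc-trees~\cite{FN}. The new ingredient is a sweep in which each component announces its size at its first point. The graph can then be assembled from independent pieces, and only two counters have to be kept nonnegative. On a single chain this is the classical {\L}ukasiewicz encoding of a non-crossing partition. Word encodings were used in a similar spirit for meanders by Albert and Paterson~\cite{AP}.

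Section~\ref{sec:lower} gives the encoding and the construction for trees. The generating functions it needs are computed in Section~\ref{sec:gf}. Forests are treated in Section~\ref{sec:forests}, and the upper bound in Section~\ref{sec:upper}.

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:trees}
The number of non-crossing spanning trees of the double chain on $N$ points is $\Omega(14.86^N)$.
\end{theorem}

We begin with the encoding. An nc-forest of the double chain induces a forest on each chain, and we call the vertex sets of the components of these two forests \emph{blocks}. The blocks form a non-crossing partition of each chain. A block of size $k$ can carry any of the $t_k=\frac1{2k-1}\binom{3k-3}{k-1}$ nc-trees on $k$ points in convex position, independently of the rest of the graph. From now on, \emph{edge} means an edge between the two chains. Such edges are pairwise non-crossing exactly when they can be listed so that both endpoints move weakly to the right.

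We read the graph from left to right, using the following letters.
\begin{itemize}
\item[$o_k$:] place the next upper point, and open with it a block of size $k$. The other $k-1$ points of this block become \emph{pending}.
\item[$p$:] place the next upper point, in the most recently opened upper block that has pending points.
\item[$e$:] join the last placed upper point to the last placed lower point.
\end{itemize}
The letters $\bar o_k$ and $\bar p$ do the same on the lower chain, and a bar over a set of words exchanges the chains. We identify words that differ by swapping adjacent letters of different chains; the letter $e$ commutes with nothing. An nc-forest is then specified by a unique word together with an nc-tree on each block. A word in which no $p$ or $\bar p$ lacks a pending point never creates a crossing, so the difficulty is to obtain a tree.

Our words will be concatenations of \emph{steps}. In the simplest step, $p^m o_kp^i\bar p^{\,m'}e$ with $i<k$, a new block is attached to an old one by its first edge. These steps alone lead to a base of about $13.67$. To gain more, we let a block enclose other blocks and receive edges before it is attached.

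As usual, $X^*$ and $X^+$ denote the concatenations of any number, respectively any positive number, of words of $X$. Unions are over $0\le i<k$. Define recursively
\begin{align*}
&\text{\emph{leaves}} & \cL&=\textstyle\bigcup\, o_k\,p^i\,e\,p^{k-1-i},\\
&\text{\emph{shoots}} & \cS&=\textstyle\bigcup\, p^*\,o_k\,p^i\,e,\\
&\text{\emph{bushes}} & \cB&=\{\text{empty word}\}\cup(\bar p^{\,*}\bar\cL)^+\,\bar p,
 \qquad \cB'=(\bar p^{\,*}\bar\cL)^*,\\
&\text{\emph{heads}} & \cH_{k,i}&=o_k\,(\cB\,\cC^*p)^i\,\cB,
 \qquad \cH'_{k,i}=o_k\,(\cB\,\cC^*p)^i\,\cB',\\
&\text{\emph{closed words}} & \cC&=\textstyle\bigcup\,\cH_{k,i}\;\bar p^{\,*}\,e\;\bar\cS^*\,(\cC^*p\,\bar\cS^*)^{k-1-i},\\
&\text{\emph{free heads}} & \cW_{k,i}&=o_k\,\bar\cS^*\,(\cC^*p\,\bar\cS^*)^i .
\end{align*}
The displayed letter $o_k$ opens the \emph{main block} of the word, and we also use the names leaf and shoot for the main blocks of such words. The letter $e$ displayed in $\cL$, $\cS$ or $\cC$ is a \emph{leaf edge}, \emph{shoot edge} or \emph{root edge}, respectively. The main block \emph{owns} this edge. The edge \emph{ends} in the other block that it touches, and its owner \emph{hangs} from that block.

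A closed word completes every upper block that it opens and places no other upper point. Hence a head or free head with indices $k,i$ stops, on the upper chain, at the $(i+1)$-st point of its main block.

A step is a word obtained by finitely many applications of the following rules, or such a word with the chains exchanged.
\begin{itemize}
\item[s1)] Take a word of $p^*\,\cH_{k,i}\,\bar p^{\,*}e$. Its last edge is also called a root edge, and it is owned by the main block of the head.
\item[s2)] Stop, unless the head just chosen has an edge and its first edge is a leaf edge. In that case the barred letters before this edge form a word of $\bar p^{\,*}\bar o_l\bar p^{\,j}$. Delete them, and put a word of $\bar p^{\,*}\,\bar\cW_{l,j}$ in front of the whole word.
\item[s3)] Stop, unless the free head just chosen has an edge and its first edge is a shoot edge. In that case the unbarred letters before this edge form a word of $p^*o_lp^j$. Delete them, put a word of $p^*\,\cH'_{l,j}$ in front of the whole word, and return to s2).
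\end{itemize}
In s2) and s3) the new main block takes the place of the deleted one and owns its edge. The deleted letters are forgotten.

\begin{lemma}\label{lem:steps}
Let $\sigma_1,\dots,\sigma_m$ be steps, and suppose that no $p$ or $\bar p$ in $o_k\bar o_l\,e\,\sigma_1\cdots\sigma_m$ lacks a pending point. Complete this word by placing all remaining pending points. Then it encodes spanning trees. Moreover, it determines the steps and their decompositions into the factors above.
\end{lemma}

\begin{proof}
Let the first lower block own the first edge. Every block except the first upper one then owns exactly one edge. Call a block \emph{anchored} if following owned edges from it leads to the first upper block. For the first claim we show that all blocks are anchored. Consider a step, say with its heads on the upper chain, and assume that the \emph{old} blocks, those opened before it, are anchored.

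Call a block of the step \emph{temporary} if it is a leaf, or a lower block opened in a free head. We claim that no root edge ends in a temporary block. A temporary lower block is complete once the corresponding leaf is finished. If the bush of that leaf is in $\cB$, its final $\bar p$ places a later point before the next root edge that ends on the lower chain. If the bush is in $\cB'$, it is followed by a free head, whose root edges end on the upper chain, and then by a leaf edge of another bush. Repeating this, we reach a nonempty bush in $\cB$, and the same conclusion holds. Upper leaves occur only in bushes of $\bar\cB$, so the claim follows.

Now scan from left to right the root edges that end on the lower chain. Each ends in an old block or in a shoot, and that shoot hangs from the owner of an earlier such root edge. So all their owners, and all lower shoots, are anchored. This includes the main block in s1).

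Next go through the heads and free heads from right to left. The main block of a free head hangs from an upper block of the head to its right. The main block of a head in $\cH'_{l,j}$ hangs from the main block of the free head to its right. Thus all these main blocks are anchored, and so are all blocks of the heads.

Finally, scan from left to right the root edges that end on the upper chain. Each ends in an old block, a block of a head, or a shoot of a free head. Such a shoot hangs from the main block of its free head or from the owner of an earlier such root edge. So these owners and shoots are anchored, and then so are the upper leaves.

For the second claim, note that the word determines the owners: an edge is owned by the one of its two blocks that is farther from the first upper block. We recover the last step, and the others follow in the same way. The owner of the last edge, say an upper block, is the main block in s1). The edges of its head are those between the opening of this block and the last edge. Among them, the root edges are those owned by upper blocks. An edge owned by a lower block is a leaf edge if it precedes the edge owned by the block in which it ends, and a shoot edge otherwise. Together with the nesting of the upper blocks, this determines the structure of the head.

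If the first edge of the head is a leaf edge, its owner $X$ is the main block in s2). The edges of the free head are those between the opening of $X$ and this leaf edge. Those ending in $X$ are shoot edges, and the others are classified as before, with the chains exchanged. We continue until the rules stop, which locates the first edge of the step. Between two consecutive edges each chain has at most one factor $p^*$ or $\bar p^{\,*}$, so the lengths of these factors are determined too.
\end{proof}

For $z,U>0$, give the letters $o_k,\bar o_k$ the \emph{weight} $t_kzU^{k-1}$, the letters $p,\bar p$ the weight $z/U$, and $e$ the weight $1$. Weights multiply along words and add over sets. Thus $z$ marks the points placed, and $U$ marks the change in the number of pending points. Let $\Phi(z,U)\in(0,\infty]$ be the weight of the set of all steps. The next estimate is proved in Section~\ref{sec:gf}.

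\begin{proposition}\label{prop:phi}
For $z=1/14.86$ we have $\Phi(z,U)>1$ for all $U>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $z=1/14.86$. The two steps $po_1e$ and $o_2e$ have total weight $z^2/U+zU$, which exceeds $1$ outside a compact subinterval of $(0,\infty)$. By Proposition~\ref{prop:phi} and compactness, they lie in a finite set of steps whose weight exceeds $1$ for every $U$. We take this set invariant under exchanging the chains. Fix $U$ so as to minimize its weight, and let $\lambda>1$ be the minimum.

Draw steps from this set independently, each with probability equal to its weight divided by $\lambda$. Since the derivative in $U$ vanishes, the expected change in the total number of pending points is zero. By symmetry it is zero on each chain. Let $a>0$ be the expected total size of the blocks that a step opens on a given chain, and draw $m=\lfloor(n-n^{3/4})/a\rfloor$ steps. By Kolmogorov's inequality, for large $n$ the following holds on both chains with probability at least $1/2$:
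\begin{itemize}
\item the total size of the opened blocks is within $n^{2/3}$ of $am$;
\item after every step, the accumulated change in the number of pending points is at most $n^{2/3}$ in absolute value.
\end{itemize}
For each such sequence, choose $k$ and $l$ in Lemma~\ref{lem:steps} so that each chain gets exactly $n$ points. Both are $n^{3/4}+O(n^{2/3})$ and the steps have bounded length, so pending points never run out.

The probability of the sequence is $\lambda^{-m}z^{2n}\exp(O(n^{3/4}))$ times the number of ways to put trees on its blocks. Summing over the sequences and using Lemma~\ref{lem:steps}, we obtain at least
\[
\tfrac12\,\lambda^m z^{-2n}\exp(-O(n^{3/4}))
\]
different spanning trees. As $m$ grows linearly with $n$, this exceeds $14.86^{2n}$ for large $n$.
\end{proof}

\section{Generating functions of the steps}\label{sec:gf}

Here we prove Proposition~\ref{prop:phi}. The series $T(y)=\sum_{k\ge1}t_ky^k$ converges for $0\le y\le 4/27$ and satisfies $T^3-yT+y^2=0$~\cite{FN}. It is evaluated by
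\[
y=s(1-s)^2,\qquad T(y)=s(1-s),\qquad 0\le s\le 1/3 .
\]
All our weights are expressed through
\[
D(y_1,y_2)=\sum_{0\le i<k}t_k\,y_1^{\,i}\,y_2^{\,k-1-i}=\frac{T(y_1)-T(y_2)}{y_1-y_2},\qquad D(y,y)=T'(y).
\]
By Lemma~\ref{lem:steps} the decompositions are unique, so the definitions translate directly into equations.

Put $q=z/U$ and $g=1/(1-q)$, so that $g$ is the weight of $p^*$. The weights of $\cL$, $\cS$ and $\cB$ are
\[
\chi=zD(z,z),\qquad x=gzD(z,U),\qquad r=1+\frac{qg\chi}{1-g\chi}=\frac{1-\chi}{1-g\chi},
\]
and that of $\cB'$ is $r/(1-\chi)$. Let $c$ be the weight of $\cC$, and set
\[
u=\frac{zr}{1-c},\qquad v=\frac{z}{(1-x)(1-c)}.
\]
Then $\cH_{k,i}$ has weight $zr\,t_ku^iU^{k-1-i}$, and $c$ is the least positive solution of
\begin{equation}\label{eq:c}
c=\frac{gzr}{1-x}\,D(u,v).
\end{equation}
The total weights of the sets $\cH_{k,i}$ and of the sets $\cH'_{k,i}$ are
\[
h=zrD(u,U),\qquad h'=\frac{h}{1-\chi}.
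\]

Let $c_0$, $h_0$ and $h'_0$ be the parts of $c$, $h$ and $h'$ that come from words with no edge, or whose first edge is not a leaf edge. A head of this kind either equals $o_kp^i$, or begins with $o_kp^j$, $j<i$, followed by a closed word counted by $c_0$. In $\cH_{k,i}$ these heads have weight
\[
z\,t_kU^{k-1-i}\Bigl(z^i+c_0\sum_{j<i}z^ju^{i-j}\Bigr).
\]
With $\Delta(y)=u\,(D(u,y)-D(z,y))/(u-z)$, this gives
\begin{gather}
c_0=\frac{gz}{1-x}\bigl(D(z,v)+c_0\Delta(v)\bigr),\label{eq:c0}\\
h_0=z\bigl(D(z,U)+c_0\Delta(U)\bigr),\qquad
h'_0=z\Bigl(D(z,U)+\frac{c_0\Delta(U)}{1-\chi}\Bigr).\notag
\end{gather}

Let $w$ be the weight of $\bigcup\cW_{k,i}\,e\,p^{k-1-i}$, and let $w_1$ be the part in which the free head has a shoot edge as its first edge. Such a free head begins with $o_kp^j\bar\cS^+$ for some $j\le i$. Therefore
\[
w=\frac{zD(z,v)}{1-x},\qquad
w_1=\frac{xz}{1-x}\cdot\frac{vD(z,v)-zD(z,z)}{v-z}.
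\]

Rule s2), together with all later applications of the rules, replaces a factor $\bar p^{\,*}\bar\cL$ of weight $g\chi$ by a set of some weight $g\chi\kappa$. Rule s3) replaces a shoot, of weight $x$, by $p^*$ and a head, to which s2) may apply again. Hence $\kappa$ is the least positive solution of
\begin{equation}\label{eq:kappa}
\chi\kappa=w-w_1+\frac{g\,w_1}{x}\bigl(h'_0+\kappa(h'-h'_0)\bigr).
\end{equation}
Taking into account s1) and the choice of the chain, we arrive at
\begin{equation}\label{eq:phi}
\Phi(z,U)=2g^2\bigl(h_0+\kappa(h-h_0)\bigr).
\end{equation}

We evaluate these formulas for $z=1/14.86$, where $\chi=0.080718\ldots$, at three values of $U$. The right-hand side of~\eqref{eq:c} is increasing and convex in $c$, so the least solution is the point where it passes from above $c$ to below $c$. Equations~\eqref{eq:c0} and~\eqref{eq:kappa} are linear. In each of them, after dividing~\eqref{eq:kappa} by $\chi$, the unknown has a coefficient below $0.08$ on the right-hand side. So all the series converge, and we get the following values, with errors below $10^{-4}$.
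\[
\begin{array}{c|ccc}
U&0.142&0.143&0.144\\\hline
g&1.90080&1.88890&1.87732\\
x&0.20240&0.20347&0.20487\\
r&1.08589&1.08466&1.08346\\
c&0.25629&0.25423&0.25247\\
u&0.09826&0.09787&0.09754\\
v&0.11345&0.11329&0.11322\\
c_0&0.23066&0.22917&0.22794
\end{array}
\qquad
\begin{array}{c|ccc}
U&0.142&0.143&0.144\\\hline
h/z&1.94623&1.96877&1.99576\\
h_0/z&1.73600&1.75796&1.78366\\
h'_0/z&1.74950&1.77177&1.79789\\
w&0.11364&0.11373&0.11390\\
w_1&0.02667&0.02683&0.02705\\
\kappa&1.56269&1.56459&1.56842\\
\Phi&1.00393&1.00258&1.00385
\end{array}
\]

The function $\Phi$ is a sum of positive multiples of integer powers of $U$, so it is convex in $U$. The middle value in the table is the smallest, and thus $\Phi\ge\Phi(z,0.143)>1$ outside $[0.142,0.144]$. Inside this interval, convexity gives
\[
\Phi(z,U)\ge 2\Phi(z,0.143)-\max\{\Phi(z,0.142),\Phi(z,0.144)\}>1 .
\]
This proves Proposition~\ref{prop:phi}.

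\section{From trees to forests}\label{sec:forests}

Huemer and de Mier~\cite{HM} observed that allowing isolated vertices adds at least one to the growth constant. We first allow several components that meet both chains, and then insert small forests where they inserted single vertices.

\begin{theorem}
The number of non-crossing forests of the double chain on $N$ points is $\Omega(16.05^N)$.
\end{theorem}

\begin{proof}
Add to the steps the words of $p^*o_kp^i\,\bar p^{\,*}\bar o_l\bar p^{\,j}\,e$ with $i<k$ and $j<l$. We call them \emph{seeds}; their total weight is $x^2$. The lower block of a seed owns its edge, and we regard the initial word $o_k\bar o_le$ as a seed too.

The proof of Lemma~\ref{lem:steps} now shows that following owned edges always leads to the upper block of a seed. So we obtain forests with one component for each seed. The edge of a seed is the first edge of its component. Hence the word determines the seeds and the owners, and then the steps as before.

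For $z=1/14.97$, formula~\eqref{eq:phi} gives $\Phi+x^2=1.0058$, $1.0052$ and $1.0071$ at $U=0.142$, $0.143$ and $0.144$, again with errors below $10^{-4}$. By convexity, $\Phi+x^2>1$ for all $U$. Let $f_m$ be the number of nc-forests of the double chain on $2m$ points in which every component meets both chains. The proof of Theorem~\ref{thm:trees} yields $f_m=\Omega(14.97^{2m})$.

Immediately after each point of such a forest, insert a run of at most four new points carrying an nc-forest of their own. This creates no crossing, and the original forest is recovered by deleting the components that meet only one chain. The inserted forests are counted by $P(y)=1+y+2y^2+7y^3+33y^4$. So for every $m$, the double chain on $2n$ points has at least $f_m\,a_{n,m}^2$ nc-forests, where $a_{n,m}=[y^n](yP(y))^m$. Now
\[
\sum_{m\le n}14.97^m a_{n,m}=[y^n]\frac1{1-14.97\,yP(y)}=\Theta(y_0^{-n}),
\]
where $y_0$ is the positive pole, which is simple and is the only pole of least modulus. Since $14.97\,P(1/16.05)>16.051$, we have $y_0<1/16.05$. Taking $m$ at the largest term of the sum gives $\Omega(y_0^{-2n}/n^2)$ forests.
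\end{proof}

\section{The upper bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
The number of non-crossing spanning trees of the double chain on $N$ points is $O(16.8^N)$.
\end{theorem}

We keep the encoding, the weights, and the notation $q$, $g$, $D$, now with
\[
z=1/16.8,\qquad U=0.132,\qquad \mu=14,\qquad \xi=0.765,\qquad \theta=0.76 .
\]
A \emph{prefix} is an initial part, ending in $e$, of the word of a spanning tree of a double chain of any size. Its edges group the blocks opened so far into components. Let $K$ be the component of the last edge, and write $|Q|$ for the number of pending points of a component $Q$. Every component $Q\ne K$ has $|Q|\ge1$, since otherwise it could never be connected to the rest. The \emph{potential} of the prefix is
\[
\nu(|K|)\prod_{Q\ne K}\omega(|Q|),\qquad\text{where}\quad
\nu(b)=1-\theta\xi^b,\quad \omega(b)=\mu(1-\xi^b).
\]
Its \emph{value} is its weight times its potential.

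\begin{proposition}\label{prop:contract}
The values of the prefixes that extend a given prefix by exactly one edge add up to at most $0.998$ times its value.
\end{proposition}

\begin{proof}
Suppose that exactly the next $i$ pending upper points and the next $j$ pending lower points belong to $K$, and call them the \emph{near} points. Put $d=|K|-i-j$. An extension consists of an upper word, a lower word and the letter $e$.

If $K$ has further pending points on a chain, then by planarity each component met before them has all its pending points in that stretch. Passing the whole stretch would isolate such a component, so an extension never reaches these further points. The upper word therefore has one of three types, and likewise the lower word.
\begin{itemize}
\item[I.] It is $p^m$ with $m\le i$. The new edge touches $K$.
\item[II.] It is $p^m$ followed by one or more factors $o_kp^l$. No new block may be isolated, so $l\le k-1$ in the last factor and $l<k-1$ in the others. The new edge touches the last new block.
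\item[III.] It is $p^m$ with $m>i$. The new edge touches an old component other than $K$.
\end{itemize}
In type II, each factor but the last leaves a new component. Including its factor $\omega$, it contributes $E=\mu z(D(z,U)-D(z,\xi U))$. Thus the new blocks contribute $\beta$ in total, and $\beta'$ if each pending point of the last one is given an extra factor $\xi$, where
\[
\beta=\frac{zD(z,U)}{1-E},\qquad \beta'=\frac{zD(z,\xi U)}{1-E}.
\]
Put also $\gamma=\mu(\beta^2-\theta\beta'^2)$. Numerically,
\[
q\approx0.45094,\quad g\approx1.82129,\quad E\approx0.13251,\quad
\beta\approx0.09834,\quad \beta'\approx0.08743,\quad \gamma\approx0.05406 .
\]

The two words cannot both have type I, as this would close a cycle or repeat an edge. Let $a$ be the number of near points still pending after the extension. For a word of type II or III, let $b$ (upper) or $b'$ (lower) be the number of points still pending in the component that it brings to the new edge. Then $K$ and these components contribute to the new potential the factor
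\begin{equation}\label{eq:factor}
\nu(a+d+b)\quad\text{or}\quad\nu(a+d+b')\quad\text{or}\quad\omega(a+d)\,\nu(b+b'),
\end{equation}
according as the lower word, the upper word, or neither has type I.

The two words never use points of the same old component $Q\neq K$. Indeed, this would require both to go beyond the near points. If $d=0$, that isolates $K$. If $d>0$, the components met on one of the chains have no pending points on the other. So the changes in the remaining factors $\omega$ can be computed separately on the two chains.

We next eliminate the dependence on the old components. For $0\le\vartheta\le\theta$, let $\varphi$ be the sum, over the upper words of type II or III that begin with $p^i$, of the product of three quantities: the weight of the word without this $p^i$, the factor by which it changes the product of the $\omega$'s not occurring in~\eqref{eq:factor}, and $1-\vartheta\xi^b$. We claim that
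\begin{equation}\label{eq:dom}
\varphi\le\varphi^*:=g\,(\beta-\vartheta\beta'+q/\mu).
\end{equation}
If no further pending upper point is available, then $\varphi\le\beta-\vartheta\beta'$. Otherwise let the next one lie in a component with $k$ pending points. Then
\[
\varphi\le\beta-\vartheta\beta'+q\,\frac{1-\vartheta\xi^{k-1}+\omega(k-1)\,\varphi^-}{\omega(k)},
\]
where $\varphi^-$ is the same sum after this point has been placed. By induction we may replace $\varphi^-$ by $\varphi^*$. The fraction is then at most $\varphi^*+1/\mu$, because this inequality is equivalent to
\[
\xi-\vartheta\le\mu(1-\xi)\varphi^*=(0.782\ldots)-(0.523\ldots)\,\vartheta .
\]
Since $\beta-\vartheta\beta'+q(\varphi^*+1/\mu)=\varphi^*$, this proves~\eqref{eq:dom}.

Now $\varphi^*$ is what the sum would be if the near points were followed by an infinite component, for which $\omega=\mu$ and $\xi^b=0$. By~\eqref{eq:factor}, for a fixed lower word the upper words in question contribute a nonnegative multiple of some $\varphi$. Hence we get an upper bound by assuming such an infinite component on the upper chain, and then another one on the lower chain.

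Put $A=gq^{i+1}$ and $R=\sum_{m\le i}q^m\xi^{i-m}$, and define $A'$, $R'$ in the same way from $j$. Omitting the weight of the old prefix and its factors $\omega$, the pairs of types contribute as follows, and symmetrically for the reversed pairs:
\begin{align*}
\text{(I,II)}&:\ (g-A)g\beta-\xi^d\,\theta\beta'R(R'+A'), &
\text{(I,III)}&:\ (g-A)A'/\mu,\\
\text{(II,II)}&:\ \gamma\bigl(g^2-\xi^d(R+A)(R'+A')\bigr), &
\text{(III,III)}&:\ (1-\xi^d)AA'/\mu,\\
\text{(II,III)}&:\ \beta A'\bigl(g-\xi^d(R+A)\bigr).
\end{align*}
The total is $J_0-\xi^dJ_1$, where
\begin{align*}
J_0&=g^2(2\beta+\gamma)+\bigl(g^2-(g-A)(g-A')\bigr)/\mu,\\
J_1&=(\theta\beta'R+\beta A)(R'+A')+(\theta\beta'R'+\beta A')(R+A)+\gamma(R+A)(R'+A')+AA'/\mu .
\end{align*}
As $g-A\ge1$ and $g-A'\ge1$, we have
\[
J_0\le g^2(2\beta+\gamma)+(g^2-1)/\mu=0.9972\ldots
\]
The vector $\xi^{-i}(R,A)$ is a convex combination of $(1,g-1)$ and $(\xi/(\xi-q),0)$, with coefficient $(q/\xi)^i$ on the first. The same holds for $\xi^{-j}(R',A')$, with $j$ in place of $i$. The form $J_1$ is symmetric and bilinear, and its values on pairs of these two vectors are $0.763\ldots$, $0.893\ldots$ and $1.109\ldots$. All of them exceed $\theta$, so $J_1\ge\theta\xi^{i+j}$. It follows that
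\[
J_0-\xi^dJ_1\le0.998-\theta\xi^{|K|}\le0.998\,\nu(|K|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The prefixes with one edge have total value at most $\beta^2$. By Proposition~\ref{prop:contract}, the sum of the values of all prefixes is finite.

The word of a spanning tree is determined by its longest prefix, since afterwards only pending points are placed. That prefix has a single component, so its potential is at least $1-\theta$. Since $q<1$, its weight is at least the weight of the whole word, which is $z^N$ times the number of trees with that word. Therefore the sum of $z^N$ over all nc-spanning trees of all double chains is finite, and the theorem follows.
\end{proof}

\end{document}
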